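\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\val}{val}

\title{Arbitrary functions as generic Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for an open and dense set of contact forms defining any given contact structure on a closed $3$-manifold, every partial function $f:\N\dashrightarrow\N$ is computed by the return map of some Poincar\'e section of the Reeb flow. In any dimension, one closed orbit with a Floquet multiplier off the unit circle suffices for this. Near any other closed orbit, a $C^\infty$-small change of the form realizes any compactly supported Hamiltonian diffeomorphism of the ball exactly as a return map, and makes the flow run all reversible Turing machines step by step.
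\end{abstract}

\maketitle

\section{Introduction}

Flows that compute are usually built for that purpose. Moore~\cite{Moore} represented the steps of a Turing machine by area preserving maps acting on a square Cantor set, and Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP} turned such maps into Reeb flows. Building on~\cite{GMP}, Cieliebak, Gonz\'alez-Prieto and Miranda~\cite{CGM} then showed that a single return to a section can carry a whole computation: for each coorientable contact $3$-manifold and each computable $f:\N\dashrightarrow\N$, some defining contact form has a Poincar\'e section whose return map computes $f$. Their form is constructed from $f$, with no control on its distance from a given form. In this note we ask how common such forms are.

Let $\alpha$ be a contact form on a manifold $M$ of dimension $2d+1\geq3$. By a \emph{section} we mean an embedding $\iota:B\into M$ of a closed round ball $B\subset\R^{2d}$ such that $\iota^*d\alpha$ is a positive constant multiple of the standard symplectic form. It is transverse to the Reeb flow and has a partially defined first return map $\Phi:B\dashrightarrow B$. As in~\cite{CGM}, tapes, and in particular natural numbers, are encoded as points of a Cantor set in a fixed ball $\DD$. A section $\iota:\DD\into M$ \emph{computes} $f$ if the point $n$ returns exactly when $f(n)$ is defined, and then returns to a tape with output $f(n)$ (Definition~\ref{def:compute}). We call $\alpha$ \emph{universal} if every partial function $f:\N\dashrightarrow\N$, computable or not, is computed by some section.

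We call a closed Reeb orbit \emph{elliptic} if all eigenvalues of its linearized return map have modulus one. In dimension three, the non-elliptic orbits are the hyperbolic ones. Our first result is the following.

\begin{thmIntro}\label{thm:generic}
Let $(M,\xi)$ be a coorientable contact manifold of dimension at least $3$.
\begin{enumerate}
\item[(a)] Every defining contact form with a non-elliptic closed orbit is universal.
\item[(b)] If $M$ is closed, the universal defining forms contain a $C^\infty$-open set whose closure contains every defining form with a closed orbit. If moreover $\dim M=3$, this open set is dense.
\end{enumerate}
\end{thmIntro}

In the proof of (a), the function $f$ is stored in the smooth parametrization of the section. That an unrestricted encoding can do the work of a computer is a known phenomenon, see Cotler and Rezchikov~\cite[\S3.1.2]{CR}. Theorem~\ref{thm:generic} shows that the choice of a symplectic chart already leaves enough room for it. One therefore also wants to know which flows, up to a small perturbation, perform the steps of a machine themselves, as those of~\cite{CGM} do. For this we prove that near an elliptic orbit one can prescribe a return map completely.

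\begin{thmIntro}\label{thm:maps}
Let $\alpha$ be a contact form with an elliptic closed orbit, and let $\psi_1,\psi_2,\dots$ be compactly supported Hamiltonian diffeomorphisms of a ball $B\subset\R^{2d}$. Then there is a contact form $\beta$, arbitrarily $C^\infty$-close to $\alpha$ and with $\ker\beta=\ker\alpha$, which has for each $k$ a section with return map equal to $\psi_k$.
\end{thmIntro}

Such a form $\beta$ has elliptic orbits, because $\psi_k=\Id$ near $\p B$. So the conclusion holds \emph{precisely} for the $C^\infty$-limits of forms with an elliptic orbit. Every coorientable contact structure has a defining form with an elliptic orbit (Remark~\ref{rem:exist}).

\begin{thmIntro}\label{thm:machines}
Let $\alpha$ be a contact form with an elliptic closed orbit. Then there is a single universal contact form $\beta$, arbitrarily $C^\infty$-close to $\alpha$ and with $\ker\beta=\ker\alpha$, with the following properties.
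\begin{enumerate}
\item[(a)] For every reversible Turing machine there are disjoint sections $\iota_q:\DD\into M$, indexed by its internal states with the initial and halting states identified, such that whenever the machine passes from state $q$ and tape $t$ to state $q'$ and tape $t'$, the orbit leaving $\iota_q(t)$ next meets these sections at $\iota_{q'}(t')$.
\item[(b)] For every injective $f:\N\dashrightarrow\N$ there is a section whose return map satisfies $\Phi|_\N=f$ as an identity between points of $\DD$.
\end{enumerate}
\end{thmIntro}

Every computable function is computed by a reversible machine~\cite{Bennett}. Hence (a) recovers the theorem of~\cite{CGM}, with the same simulation, in all dimensions and with one form for all functions. Since first return maps are injective, the hypothesis in (b) is necessary; for other $f$, the equation $\Phi|_\N=f$ in~\cite{CGM} has to be read through the output convention of that paper, which is the one we use. Property (b) cannot be added to Theorem~\ref{thm:generic}(a): we show that it fails for the geodesic flow of a closed hyperbolic surface, already for $f=\Id$.

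The main step towards Theorem~\ref{thm:maps} is that every compactly supported Hamiltonian diffeomorphism of a ball is exactly a renormalized iterate of a symplectic map $C^\infty$-close to the identity (Theorem~\ref{thm:renorm}). Questions of this type go back to Ruelle and Takens~\cite{RT}. For area preserving maps, a dense set of diffeomorphisms was realized by Gonchenko, Turaev and Shilnikov~\cite{GTS}, see also~\cite{Turaev,GT}. Fayad and Saprykina~\cite{FS} obtained exact realization for volume preserving maps of the $n$-ball by $C^n$-small perturbations. Berger, Gourmelon and Helfter~\cite{BGH} obtained it by $C^\infty$-small perturbations with no invariant form. The symplectic case is stated as open in~\cite[\S1.4]{BT} and after Theorem~A in~\cite{BGH}.

We borrow from these works the realization of shears on thin boxes and the arrangement of factors in series along an annulus, and from~\cite{BT2} the use of Fourier series to approximate by shears. The new ingredient is a count. We factor a given map exactly into $N$ shears and error terms, where the errors are of size $N^{-k}$ with $k$ as large as we wish. The shears can be realized on boxes whose size is a power of $N$ independent of $k$. The errors are then small enough to be inserted as they are.

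\section{Tape states and Poincar\'e sections}

We first fix the encoding, which is that of~\cite[\S2]{CGM}, and collect the perturbation tools. All maps and forms are smooth. On $\R^{2d}$ we use coordinates $(x,y)\in\R^d\times\R^d$ and the form $\om=\sum dx_i\wedge dy_i$. We write $B_R$ for the closed ball of radius $R$ about $0$, and $\R^2\subset\R^{2d}$ for the $(x_1,y_1)$-plane.

\subsection{Tape states}

Let $\Lambda$ be the set of sequences $t\in\{0,1\}^\Z$ with finitely many nonzero entries. We regard it as a subset of $[0,1]^2\subset\R^2$ via
$$
 t\longmapsto\Bigl(\frac23\sum_{i\geq0}t_i3^{-i},\ 2\sum_{i\geq1}t_{-i}3^{-i}\Bigr).
$$
The induced topology is that of entrywise convergence. Let $\DD\subset\R^{2d}$ be the closed unit ball about the centre of this square. The \emph{output} of a tape is
$$
 \val(t):=\sum_{i\geq0}t_{2i}\,2^i .
$$
A number with binary expansion $n=\sum_{i=0}^\ell a_i2^i$ is identified with the tape having $t_{2i}=a_i$ and $t_{2i+1}=1$ for $0\leq i\leq\ell$, and no other nonzero entries. The first vanishing entry in a positive odd position marks the end of $n$. Therefore $\N$ is a \emph{discrete} subset of $(0,1)\times\{0\}$, meaning that each of its points is isolated in it.

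\begin{defn}\label{def:compute}
A section $\iota:\DD\into M$ with return map $\Phi$ \emph{computes} $f:\N\dashrightarrow\N$ if, for each $n\in\N$, the point $\Phi(n)$ is defined if and only if $f(n)$ is, and in that case $\Phi(n)\in\Lambda$ and $\val\Phi(n)=f(n)$.
\end{defn}

\subsection{Hamiltonian maps}\label{ss:ham}

The Hamiltonian vector field of $H$ is $X_H=(\p_yH,-\p_xH)$, so that $i_{X_H}\om=dH$, and $\phi_H$ is its time-one map. We write $\Ham_c(B)$ for the group of time-one maps of time-dependent Hamiltonians with compact support in $\Int B$.

A symplectic map $g:(x,y)\mapsto(X,Y)$ of a ball which is $C^1$-close to the identity has a \emph{generating function} $F$, defined up to a constant by
$$
 X=x+\p_YF(x,Y),\qquad y=Y+\p_xF(x,Y).
$$
For $r\geq1$, the map $g$ is $C^r$-close to $\Id$ if and only if $dF$ is $C^r$-small. We will use two standard consequences. First, if $g$ has compact support in $\Int B$, then $F$ can be chosen so too. The isotopy generated by $sF$, $s\in[0,1]$, then shows that $g\in\Ham_c(B)$, with a Hamiltonian tending to $0$ in $C^\infty$ as $g\to\Id$. Second, we can \emph{cut off} $g$ by multiplying $F$ by a bump function. This gives a compactly supported symplectic map which agrees with $g$ on a smaller ball.

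\subsection{Perturbing a return map}

By Darboux's theorem, every closed Reeb orbit admits a section meeting it only at the centre $0$ of the ball. The return map $P$ of such a section is smooth and symplectic near its fixed point $0$. We call it a \emph{local return map} of the orbit.

The next lemma is the perturbative form of~\cite[Lemma~3.3]{CGM}, and has the same proof.

\begin{lem}\label{lem:perturb}
Let $\iota:B\into M$ be a section for $\alpha$ with return map $\Phi$. For each $g\in\Ham_c(B)$ close enough to $\Id$ there is a contact form $\beta$ with $\ker\beta=\ker\alpha$ for which $\iota$ is a section with return map $\Phi\circ g$. It equals $\alpha$ outside a fixed compact set, and $\beta\to\alpha$ in $C^\infty$ as $g\to\Id$ in $C^\infty$.
\end{lem}

\begin{proof}
For small $\tau>0$, the flow extends $\iota$ to an embedding of $B\times[0,\tau]$ on which $\alpha=\lambda+dt$, where $\lambda=\iota^*\alpha$ and $d\lambda=c\,\om$. Generate $g$ in time $\tau$ by a small Hamiltonian $H$ with compact support in $\Int B\times(0,\tau)$. The forms $\alpha_s=\lambda+(1+scH)\,dt$, $s\in[0,1]$, are contact, and the Reeb field of $\alpha_1$ is a positive multiple of $\p_t+X_H$. So the orbit of $\alpha_1$ entering the box at $(z,0)$ leaves it at $(g(z),\tau)$. The vector field in the proof of Gray's theorem vanishes where $H$ does, and is $C^\infty$-small with $H$. Its flow yields a diffeomorphism $\varphi$ close to $\Id$, supported inside the box, such that $\beta=\varphi^*\alpha_1$ defines $\ker\alpha$.
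\end{proof}

\section{Non-elliptic orbits and arbitrary functions}

\subsection{Moving a discrete set}

The points of a discrete set can be moved independently of each other, provided the displacements decay fast enough.

\begin{lem}\label{lem:move}
Let $z_0,z_1,\dots$ be distinct points forming a discrete subset of $[0,1]^2$. There are $\eta_i>0$ such that, for any points $z_i'\in\R^{2d}$ with $|z_i'-z_i|\leq\eta_i$, some $h\in\Ham_c(\DD)$ satisfies $h(z_i)=z_i'$ for all $i$.
\end{lem}

\begin{proof}
Around $z_i$ take a ball of radius at most $1/10$ and at most a third of the distance from $z_i$ to the other points. These balls are disjoint. Let $\chi_i$ be supported in the $i$-th ball and equal to $1$ near $z_i$, and let $\ell_i$ be the linear function with $X_{\ell_i}=z_i'-z_i$. If $\eta_i$ is small enough, then $\|\chi_i\ell_i\|_{C^i}\leq2^{-i}$, and $\chi_i=1$ near the segment from $z_i$ to $z_i'$. Hence $H=\sum\chi_i\ell_i$ is smooth, and $h=\phi_H$ is as required.
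\end{proof}

\subsection{From the stable to the unstable manifold}

Consider the two segments
$$
 I^-=[0,1]\times\{0\},\qquad I^+=[0,1]\times\{2/3\}
$$
in $\Int\DD$. The first contains the inputs, and the second will receive the outputs.

\begin{lem}\label{lem:gate}
If $\alpha$ has a non-elliptic closed orbit, then there is a section $\iota:\DD\into M$ whose return map $\Phi$ is undefined on $I^-$, while the closure of the graph of $\Phi$ contains $I^-\times I^+$.
\end{lem}

\begin{proof}
Let $P$ be a local return map of the orbit, with section $\iota_0$, and let $L=DP(0)$. Being symplectic, $L$ has eigenvalues both inside and outside the unit circle. Let $W^s$ and $W^u$ be the corresponding local strong stable and unstable manifolds. They are smooth, have positive dimension, and near $0$ they meet only at $0$. For a suitable Euclidean norm and some $\mu<1$ we have $|Pz|\leq\mu|z|$ on $W^s$ and $|P^{-1}z|\leq\mu|z|$ on $W^u$, near $0$.

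Fix $\kappa\in(1,1/\mu)$ which is not the modulus of an eigenvalue, and give finite sequences the norm $\|e\|=\max_i\kappa^{-i}|e_i|$. Write $r=r^-+r^+$ for the splitting of a vector according to the eigenvalues of modulus below and above $\kappa$. The equations $e_{i+1}-Le_i=r_i$, $0\leq i<2k$, have the solution
$$
 e_i=\sum_{j<i}L^{i-1-j}r_j^--\sum_{j\geq i}L^{i-1-j}r_j^+,
$$
and $\|e\|\leq C\|r\|$ with $C$ independent of $k$. Choose $\rho>0$ so small that the statements above hold on $\{|z|\leq2\rho\}$, and that there $P=L+R$, for a map $R$ defined on $\R^{2d}$ with Lipschitz constant at most $1/(2C)$.

Let $a\in W^s$ and $b\in W^u$ have norm less than $\rho$. Set $\bar z_i=P^ia$ for $0\leq i\leq k$, and $\bar z_i=P^{i-2k}b$ for $k<i\leq2k$. The points $z_i=\bar z_i+e_i$ form an orbit of $L+R$ if
$$
 e_{i+1}-Le_i=R(\bar z_i+e_i)-R(\bar z_i)+(P\bar z_i-\bar z_{i+1}).
$$
The last term vanishes except for $i=k$, where it is $O(\mu^k)$. By the contraction principle there is a solution with $\|e\|=O(\kappa^{-k}\mu^k)$. Hence $\max_i|e_i|=O((\kappa\mu)^k)\to0$, and for large $k$ we have an orbit of $P$. Fixing $\mu'\in(\mu,1)$, we obtain
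\begin{equation}\label{eq:passage}
 z_0\to a,\qquad z_{2k}\to b,\qquad |z_i|<\mu'\rho\quad\text{for $0<i<2k$ and $k$ large.}
\end{equation}

The shell $\Omega=\{\mu'\rho<|z|<\rho\}$ is connected, and it contains disjoint embedded arcs in $W^s$ and in $W^u$. Embed $\DD$ into $\Omega$ by a homothety. The restriction of this homothety to $I^-\cup I^+$ is joined by an isotopy of embeddings $\gamma_s:I^-\cup I^+\into\Omega$ to a parametrization of the two arcs. Every $1$-form on an interval is exact, so the covectors $i_{\p_s\gamma_s}\om$ along $\gamma_s$ are the differentials of functions with compact support in $\Omega$, depending smoothly on $s$. Composing the homothety with their Hamiltonian flow gives an embedding $\jmath:\DD\into\Omega$ with
$$
 \jmath^*\om=c\,\om,\qquad\jmath(I^-)\subset W^s,\qquad\jmath(I^+)\subset W^u .
$$
The return map of $\iota=\iota_0\circ\jmath$ is the first return map of $P$ to $\jmath(\DD)$, read in the chart $\jmath$. All forward iterates of $\jmath(I^-)$ lie in $\{|z|\leq\mu\rho\}$, so no point of $I^-$ returns. The assertion about the graph follows from~\eqref{eq:passage}.
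\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(a)]
Take $\iota$ from Lemma~\ref{lem:gate}, and let $f$ be any partial function. For $n$ in its domain, let $o_n\in\Lambda\cap I^+$ be obtained from the tape of $f(n)=\sum_{i=0}^\ell a_i2^i$ by writing a $1$ in the positions $-1$ and $2\ell+2n+5$. Then $\val o_n=f(n)$. The entries of $o_n$ up to position $2\ell+2n+5$ determine first $\ell$ and then $n$. So the points $o_n$ are distinct, and together with $\N$ they form a discrete set.

Apply Lemma~\ref{lem:move} to this set. By Lemma~\ref{lem:gate}, for each $n$ in the domain of $f$ there are points $n'$ and $o_n'$, within the permitted distances from $n$ and $o_n$, such that $\Phi(n')=o_n'$. For the other $n$, put $n'=n$. Let $h\in\Ham_c(\DD)$ map each $n$ to $n'$ and each $o_n$ to $o_n'$. The section $\iota\circ h$ has return map $h^{-1}\circ\Phi\circ h$. It sends $n$ to $o_n$ if $f(n)$ is defined, and is undefined at $n$ otherwise.
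\end{proof}

Note that the image of the section does not depend on $f$.

\section{Elliptic orbits and Hamiltonian maps}

This section contains the proof of Theorem~\ref{thm:maps}. Its first two subsections establish the following result, in which no contact form appears.

\begin{thm}\label{thm:renorm}
Let $\psi\in\Ham_c(B)$, let $U\subset\R^{2d}$ be open and nonempty, and let $r\geq1$ and $\eps>0$. There exist a symplectomorphism $g$ with compact support in $U$ and $\|g-\Id\|_{C^r}<\eps$, an embedding $\jmath:B\into U$ with $\jmath^*\om=c\,\om$ for a constant $c>0$, and an integer $m\geq2$, such that
$$
 g^i(\jmath(B))\cap\jmath(B)=\varnothing\quad(0<i<m),\qquad g^m\circ\jmath=\jmath\circ\psi .
$$
\end{thm}

Every symplectic diffeomorphism of a closed ball extends, by the Alexander trick, to a compactly supported Hamiltonian diffeomorphism of a larger ball. So the theorem applies to these maps as well. After a homothety, we may assume in the proof that $B=B_1$.

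\subsection{From Hamiltonian maps to shears}

For a symmetric $d\times d$ matrix $A$ and a function $V:\R^d\to\R$, define the \emph{twist} and the \emph{kick}
$$
 T_A(u,v)=(u+Av,v),\qquad K_V(u,v)=(u,v-\nabla V(u)).
$$
In this subsection, a family of maps depending on a large integer $n$ is said to be $O(n^{-m})$ if for \emph{every} $s$ its $C^s$-norms are at most $C_sn^{-m}$, with $C_s$ independent of $n$ and of any further index of the family.

\begin{lem}\label{lem:factor}
Let $\psi\in\Ham_c(B_1)$ and $k\in\N$. For an unbounded set of integers $N$, there is a factorization
$$
 \psi=T_{A_{N-1}}\circ G_{N-1}\circ\dots\circ T_{A_0}\circ G_0\qquad\text{on }B_1
$$
with the following properties:
\begin{itemize}
\item[(i)] $\|A_i\|\leq N$, and every partial composition, starting from the right, maps $B_1$ into $B_N$;
\item[(ii)] each $G_i$ is either a kick $K_V$ with $V=O(1)$, or an element of $\Ham_c(B_3)$ with $G_i=\Id+O(N^{-k})$.
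\end{itemize}
The constants in (ii) may depend on $\psi$ and $k$.
\end{lem}

\begin{proof}
We first describe a step which squares the distance to the identity. Let $m\geq1$, and let $\phi\in\Ham_c(B_3)$ satisfy $\phi=\Id+O(n^{-m})$. Its generating function $F$ is supported in $B_3$, and
$$
 F=O(n^{-m}),\qquad\phi=\Id+X_F+O(n^{-2m}).
$$
On the cube $(-\pi,\pi)^{2d}\supset B_3$, expand $F$ in a Fourier series with shifted frequencies,
$$
 F(u,v)=\sum_{p,q}\operatorname{Re}\bigl(c_{pq}\,e^{\sqrt{-1}\,(p\cdot u+q\cdot v)}\bigr),\qquad p\in(\tfrac12+\Z)^d,\quad q\in\Z^d .
$$
Integration by parts gives $|c_{pq}|\leq C_sn^{-m}(|p|+|q|)^{-s}$ for all $s$. Let $F_1,\dots,F_l$ be the terms with $|p|+|q|\leq n$, regarded as functions on $\R^{2d}$. Then $l\leq Cn^{2d}$, and
\begin{equation}\label{eq:fourier}
 \sum_i\|F_i\|_{C^s}\leq C_sn^{-m}\ \text{ for all }s,\qquad F-\sum_iF_i=O(n^{-2m})\ \text{ on the cube.}
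\end{equation}

The map $S=\phi_{F_l}\circ\dots\circ\phi_{F_1}$ is the time-$l$ map of the flow $S_t$ of the vector field $Y_t$ which equals $X_{F_i}$ for $t\in[i-1,i)$. By~\eqref{eq:fourier} we have $\int_0^l\|Y_t\|_{C^s}dt\leq C_sn^{-m}$ for all $s$. Gronwall's inequality gives $S_t=\Id+O(n^{-m})$, uniformly in $t$. Consequently
$$
 S-\Id-\sum_iX_{F_i}=\int_0^l(Y_t\circ S_t-Y_t)\,dt=O(n^{-2m}).
$$
It follows that $\phi-S=O(n^{-2m})$ on the cube, and so $\phi\circ S^{-1}=\Id+O(n^{-2m})$ on $B_3$. Cut off this map with a fixed bump function, without changing it on $B_2$. For large $n$, this yields $\phi'\in\Ham_c(B_3)$ with
\begin{equation}\label{eq:step}
 \phi'=\Id+O(n^{-2m}),\qquad\phi=\phi'\circ\phi_{F_l}\circ\dots\circ\phi_{F_1}\quad\text{on }B_{3/2}.
\end{equation}

Now let $\psi_t$ be an isotopy in $\Ham_c(B_1)$ from $\Id$ to $\psi$. Then $\psi$ is the composition of the $n$ maps $\psi_{(j+1)/n}\circ\psi_{j/n}^{-1}=\Id+O(n^{-1})$, each of which preserves $B_1$. Apply~\eqref{eq:step} to each of them, then to the resulting remainder $\phi'$, and so on, until the remainder is $\Id+O(n^{-(2d+2)k})$. The number of rounds does not depend on $n$. Hence, starting in $B_1$, all intermediate points stay within distance $O(1/n)$ of $B_1$, where~\eqref{eq:step} is valid. We have written $\psi|_{B_1}$ as a composition of at most $C_kn^{2d+1}$ maps, each of which is a final remainder or a map $\phi_{F_i}$.

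Let $F_i$ have frequency $(p,q)$. As $|p|\geq1/2$ and $|q|\leq n$, there is a symmetric matrix $A$ with $Ap=q$ and $\|A\|\leq2n$, namely $|q|/|p|$ times a symmetric orthogonal matrix. Then $F_i=V\circ T_A$ with $V(u)=\operatorname{Re}(c_{pq}e^{\sqrt{-1}\,p\cdot u})=O(1)$, and therefore
$$
 \phi_{F_i}=T_{-A}\circ K_V\circ T_A .
$$
Substitute this expression, and merge adjacent twists using $T_A\circ T_{A'}=T_{A+A'}$. For large $n$, inserting trivial twists and kicks gives a factorization of the required shape with $N=n^{2d+2}$. Its matrices have norm at most $4n\leq N$, and its partial compositions map $B_1$ into $B_{4n+2}\subset B_N$.
\end{proof}

\subsection{From shears to maps near the identity}

We now let a thin box travel once around an annulus, in small steps. It undergoes the maps $G_i$ at $N$ equally spaced stations. Between two stations it is slowed down so much that a weak shear accumulates to exactly the twist $T_{A_i}$.

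\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
Write $x=(x_1,x')$ and $y=(y_1,y')$, where $x'$ and $y'$ are absent if $d=1$. Let
$$
 Z=\{(x,y)\mid x_1\in\R/\Z,\ |(x',y)|\leq1\}.
$$
An annulus has an area preserving embedding into the plane. So $Z$ embeds into $U$ by a map multiplying $\om$ by a positive constant, and it suffices to construct $g$ with compact support in $\Int Z$. Fix a function $\zeta(x',y)$ with compact support in the open unit ball and equal to $1$ where $|(x',y)|\leq1/2$.

Apply Lemma~\ref{lem:factor} with $k=r(r+2)(r+5)+1$, take $N$ large, and set
$$
 \ell=N^{-r-5},\qquad w=\ell^{\,r+2},\qquad\sigma=N^2w .
$$
Constants $C$ below are independent of $N$ and $i$. With $e_1=(1,0,\dots,0)$, define charts and slabs
$$
 \jmath_i(u,v)=\Bigl(\frac iNe_1+\ell u,\ wv\Bigr),\qquad Z_i=\Bigl\{\Bigl|x_1-\frac iN\Bigr|\leq(N+1)\ell\Bigr\}\subset Z .
$$
We have $\jmath_i^*\om=\ell w\,\om$ and $\jmath_N=\jmath_0$, and the slabs $Z_0,\dots,Z_{N-1}$ are disjoint.

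\smallskip\noindent
{\bf Step 1: the stations.}
Suppose that $G_i=K_V$. Let $\eta(u)$ be a bump function equal to $1$ for $|u|\leq N$, supported in $\{|u|<N+1\}$, with derivatives bounded independently of $N$. Let $\widetilde G_i$ be the time-one map of
$$
 \ell w\,\zeta(x',y)\,(\eta V)\Bigl(\frac{x-ie_1/N}{\ell}\Bigr).
$$
This function has $C^{r+2}$-norm at most $Cw\ell^{-r-1}=C\ell$. If $G_i$ is of the second type, let $\widetilde G_i=\jmath_i\circ G_i\circ\jmath_i^{-1}$ on $\jmath_i(B_3)$, extended by the identity. Then $\|\widetilde G_i-\Id\|_{C^r}\leq Cw^{-r}N^{-k}=C/N$. In both cases $\widetilde G_i$ is supported in $Z_i$. Hence the composition $\widetilde G$ of all the $\widetilde G_i$ satisfies $\|\widetilde G-\Id\|_{C^r}\leq C/N$, and
\begin{equation}\label{eq:station}
 \widetilde G(\jmath_i(z))=\jmath_i(G_i(z))\qquad\text{whenever }z,\,G_i(z)\in B_N .
\end{equation}

\smallskip\noindent
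{\bf Step 2: the flow between the stations.}
Fix $1$-periodic functions $\chi:\R\to[0,1]$ and $a:\R\to[0,\infty)$ such that $\chi=0$ on $[-1/4,1/4]$, $\chi=1$ on the support of $a$, and $\int_0^1a=1$. Put
$$
 b(x_1)=1-(1-\sigma)\chi(Nx_1)\in[\sigma,1],\qquad Q_i(y)=\frac{\ell}{2w}\,y\cdot A_iy .
$$
For $x_1\in[i/N,(i+1)/N]$ and $|y|\leq1$, define $H=H(x_1,y)\in[-2,2]$ by the equation
\begin{equation}\label{eq:H}
 H=b(x_1)\,y_1+a(Nx_1)\,\sigma N\,Q_i(H,y').
\end{equation}
The quadratic form $\sigma NQ_i$ has norm at most $N^4\ell\leq1/N$. Thus the right-hand side is a contraction of $[-2,2]$ in the variable $H$, and there is a unique solution. By the implicit function theorem, it is a smooth function of $(Nx_1,y)$ with derivatives bounded independently of $N$. Where $x_1$ is within $1/(4N)$ of $\frac1N\Z$, it equals $y_1$. So $H$ is smooth on $Z$, and
\begin{equation}\label{eq:Hnorm}
 \|\zeta H\|_{C^{r+2}}\leq CN^{r+2}.
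\end{equation}
Let $\varphi^t$ be the flow of $\zeta H$, and let $\tau=\int_0^{1/N}dx_1/b\geq1/N$. We claim that
\begin{equation}\label{eq:twist}
 \varphi^\tau(\jmath_i(z))=\jmath_{i+1}(T_{A_i}z)\qquad\text{whenever }z,\,T_{A_i}z\in B_N .
\end{equation}

To see this, let $z=(u,v)$ and follow the flow of $H$ from $\jmath_i(z)$. Both $H$ and $y'$ are conserved, so $(H,y')=wv$ along the orbit. Differentiating~\eqref{eq:H} in $y$, and using that $b=\sigma$ wherever $a(Nx_1)\neq0$, we find that $\dot x_1=\p H/\p y_1>0$ and
$$
 \frac{dt}{dx_1}=\frac1b-Na(Nx_1)\,\p_{y_1}Q_i(wv),\qquad
 \frac{dx'}{dx_1}=Na(Nx_1)\,\p_{y'}Q_i(wv).
$$
Now $\nabla Q_i(wv)=\ell A_iv$. So crossing the interval $[i/N,(i+1)/N]$ takes time $\tau-\ell(A_iv)_1$ and changes $x'$ by $\ell(A_iv)'$. Near both ends the flow is the translation with velocity $e_1$, and $y=wv$ there. This gives~\eqref{eq:twist} for the flow of $H$. Along the way we have $|x'|\leq N\ell$ and $|y'|\leq Nw$, and by~\eqref{eq:H}
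$$
 |y_1|\leq Nw/\sigma+CN|Q_i(wv)|\leq1/N+CN^4\ell w .
$$
So the orbit stays in the interior of $\{\zeta=1\}$, and the claim follows.

\smallskip\noindent
{\bf Step 3: the return map.}
Choose $\delta\in[\frac12N^{-r-3},N^{-r-3}]$ such that $m_0=\tau/\delta$ is an integer, and set
$$
 g=\varphi^\delta\circ\widetilde G .
$$
By Step 1 and~\eqref{eq:Hnorm}, we have $\|g-\Id\|_{C^r}\leq C/N$.

Let $z_0\in B_1$ and $z_{i+1}=T_{A_i}G_i(z_i)$. By Lemma~\ref{lem:factor}(i), formula~\eqref{eq:station} applies to $z_i$ and formula~\eqref{eq:twist} applies to $G_i(z_i)$. Along the flow line from $\jmath_i(G_i(z_i))$ to $\jmath_{i+1}(z_{i+1})$, the coordinate $x_1$ increases, with unit speed near both ends. For large $N$ we have $2(N+1)\ell<\delta<1/(8N)$. Hence at the times $\delta,2\delta,\dots,\tau-\delta$ this flow line lies strictly between $Z_i$ and $Z_{i+1}$, where $\widetilde G=\Id$. Therefore $g^{m_0}(\jmath_i(z_i))=\jmath_{i+1}(z_{i+1})$, and the intermediate iterates lie in no slab. So the orbit of $\jmath_0(z_0)$ first comes back to $Z_0$ after $m=Nm_0$ steps, at the point $\jmath_0(z_N)=\jmath_0(\psi(z_0))$. We take $\jmath=\jmath_0|_{B_1}$.
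\end{proof}

\subsection{From elliptic orbits to periodic balls}

To use Theorem~\ref{thm:renorm} we need a section whose return map is the identity. For area preserving maps, the creation of such ``periodic spots'' goes back to~\cite{GTS,GT}. We give a direct argument which is valid in all dimensions. It uses Birkhoff's normal form at a nonresonant elliptic point, for maps and for Hamiltonians, see~\cite[Appendix~7]{Arnold}.

\begin{lem}\label{lem:spot}
If $\alpha$ has an elliptic closed orbit, then there are contact forms with the same kernel, arbitrarily $C^\infty$-close to $\alpha$, which have a section with return map $\Id$.
\end{lem}

\begin{proof}
Let $P$ be a local return map of the orbit, and fix $r\geq2$. By Lemma~\ref{lem:perturb}, it suffices to change $P$ finitely many times, each time by an arbitrarily $C^r$-small compactly supported symplectic perturbation, so that its first return map to some ball is the identity.

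\smallskip\noindent
{\bf Step 1: an integrable map.}
The matrix $L=DP(0)$ is a limit of matrices symplectically conjugate to products of $d$ plane rotations. This is clear for $d=1$. In general, take the Jordan decomposition $L=S\exp(e_+)$. If $e_+\neq0$, complete it to an $\mathfrak{sl}_2$-triple $(e_+,e_0,e_-)$ in the centralizer of $S$, by the Jacobson--Morozov theorem; otherwise set $e_-=0$. For $\eps>0$ the matrix $S\exp(e_+-\eps e_-)$ lies in a compact subgroup of the symplectic group, and is thus conjugate to a product of rotations.

Composing $P$ with a cut-off linear map, we may therefore assume that $L$ is conjugate to a product of rotations whose angles, together with $2\pi$, are rationally independent. By Birkhoff's theorem, in suitable symplectic coordinates $P$ has the same $r$-jet at $0$ as $\phi_h$, where $h$ is a polynomial in the actions $I_i=(x_i^2+y_i^2)/2$. The generating function of $P^{-1}\circ\phi_h$ is $O(|z|^{r+2})$. Cutting it off at radius $\rho$ gives a function of $C^{r+1}$-norm $O(\rho)$. So we may assume that $P=\phi_h$ near $0$. Adding to $h$ a small quadratic form in $I$, cut off away from $0$, we may also assume that $h''(0)$ is invertible.

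In action-angle coordinates, $P(\theta,I)=(\theta+h'(I),I)$. Choose a small $I^0$ with positive entries such that $h'(I^0)\in2\pi\Q^d$ and $h''(I^0)$ is invertible. Put $y=I-I^0$. Then $P=\mathcal R\circ\phi_{h_0}$, where $\mathcal R$ is a translation in $\theta$ of finite order, and $h_0(y)$ is a polynomial with $h_0(0)=0$ and a nondegenerate critical point at $0$.

\smallskip\noindent
{\bf Step 2: a linear centre.}
We modify $h_0$ in a small neighbourhood of the point $z_0=\{\theta=0,\,y=0\}$, and copy each modification to the images of this neighbourhood under the powers of $\mathcal R$. The resulting function $H$ is $\mathcal R$-invariant, and $\mathcal R\circ\phi_H=P\circ(\phi_{h_0}^{-1}\circ\phi_H)$ is a permitted perturbation of $P$ if $H-h_0$ is $C^{r+2}$-small.

After a linear change of $y$ and the dual change of $\theta$ near $z_0$, we have $h_0=\frac12\sum s_iy_i^2+O(|y|^3)$ with $s_i=\pm1$. Fix rationally independent numbers $\gamma_1,\dots,\gamma_d>0$. For $\nu>0$, consider near $z_0$ the function
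$$
 H=h_0(y)+\nu^2V(\theta),\qquad V(\theta)=\frac12\sum_is_i\gamma_i^2\theta_i^2+\sum_{2\leq|j|\leq r}c_j\theta^{2j},
$$
where $j$ runs over multi-indices. The substitution $y=\nu Y$ changes the symplectic form by a constant factor. It turns $\nu^{-2}H$ into a polynomial in $(\theta,Y)$ whose coefficients are polynomials in $\nu$ and the $c_j$, and whose quadratic part is the fixed nonresonant form $\frac12\sum s_i(Y_i^2+\gamma_i^2\theta_i^2)$. In terms of the actions $J_i$ of this form, the Birkhoff normal form of $\nu^{-2}H$ is
$$
 \sum_is_i\gamma_iJ_i+\sum_{2\leq|j|\leq r}b_jJ^j+\text{terms of order at least }2r+1 .
$$
The average of $\theta^{2j}$ over the angles is a positive multiple of $J^j$. Hence $b_j$ is a fixed positive multiple of $c_j$, plus a polynomial in $\nu$ and the $c_{j'}$ with $|j'|<|j|$. We can thus solve the equations $b_j=0$ recursively, and the solutions $c_j$ are polynomials in $\nu$. In particular, $\nu^2V$ times a fixed bump function tends to $0$ in $C^\infty$ as $\nu\to0$. Fix a small $\nu$.

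Next, remove the terms of order at least $2r+1$ by a cut-off at a very small radius. This changes $H$ arbitrarily little in $C^{2r}$, and $2r\geq r+2$. In the normal form chart, the flow of $H$ near $z_0$ is now a product of linear rotations. A last small change of $H$ makes their frequencies rational multiples of $2\pi$.

Let $q$ be the order of $\mathcal R$. The point $z_0$ has period $q$ under $\mathcal R\circ\phi_H$, and near $z_0$ the map $(\mathcal R\circ\phi_H)^q=\phi_H^q$ is linear of finite order in this chart. A small ball around a nearby point of maximal period has disjoint iterates until it comes back by the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
By Lemma~\ref{lem:spot}, we may assume that $\alpha$ has a section $\iota:B'\into M$ with return map $\Id$. Choose disjoint open balls $U_1,U_2,\dots$ in a compact subset of $\Int B'$. Given $r$ and $\eps$, Theorem~\ref{thm:renorm} provides maps $g_k$ supported in $U_k$, with $\|g_k-\Id\|_{C^{r+k}}<2^{-k}\eps$, and embeddings $\jmath_k:B\into U_k$ on which the first return map of $g_k$ is $\psi_k$. The series $g=\Id+\sum_k(g_k-\Id)$ converges in $C^\infty$. Its partial sums are symplectic, so $g$ is a compactly supported symplectomorphism with $\|g-\Id\|_{C^r}<\eps$. Lemma~\ref{lem:perturb} gives a form $\beta$ for which the return map of $\iota$ is $g$. The sections $\iota\circ\jmath_k$ then have return maps $\psi_k$.
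\end{proof}

\begin{rem}\label{rem:exist}
(a) Composing with homotheties, we may let the ball $B$ depend on $k$.

(b) Every coorientable contact structure $\xi$ has a defining form with an elliptic orbit. Indeed, a circle transverse to $\xi$ has a neighbourhood $\R/\Z\times B_\eps$ on which $\xi$ is defined by $dt-\sum y_i\,dx_i$, by the contact neighbourhood theorem~\cite[Theorem~2.5.15]{Geiges}. After shrinking the neighbourhood, this form extends to a defining form on $M$.
\end{rem}

\section{Turing machines and injective functions}

\subsection{From planar maps to Reeb flows}

Both parts of Theorem~\ref{thm:machines} come from planar models. We use the following fact~\cite[Lemma~3.1]{CGM}: given finitely many disjoint embedded closed disks in $\R^2$, any embeddings of them which preserve $dx_1\wedge dy_1$ and have disjoint images extend to a compactly supported Hamiltonian diffeomorphism of $\R^2$. Multiplying the Hamiltonian by a bump function in the remaining variables, equal to $1$ near $0$, we extend it further to a compactly supported Hamiltonian diffeomorphism of $\R^{2d}$. We call the result an \emph{extension} of the given embeddings. In this subsection and the next, $(x,y)$ stands for $(x_1,y_1)$.

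\begin{lem}\label{lem:injective}
There is a compactly supported Hamiltonian diffeomorphism $\psi_*$ of $\R^{2d}$ whose first return map $\Phi$ to $\DD$ has the following property. For every injective $f:\N\dashrightarrow\N$ there is $h\in\Ham_c(\DD)$ with $(h^{-1}\circ\Phi\circ h)|_\N=f$. Moreover, $\psi_*$ has a fixed point with eigenvalue $4$.
\end{lem}

The argument is in the spirit of the anti-integrable limit of Aubry and Abramovici~\cite{AA}.

\begin{proof}
Let $(x_n,0)$ be the point representing $n$. Choose bump functions $\chi_n$ on $(0,1)$ with disjoint supports and $\chi_n=1$ near $x_n$. Choose $\eps_n\in(0,1)$ so small that $\rho(x)=\sum\eps_n(x-x_n)\chi_n(x)$ is smooth and $|\rho|<1/10$.

We use auxiliary coordinates $(u,v)=(x-10,y)$. Let $D_1$ and $D_3$ be thin disk neighbourhoods of $I^-$ and of $\{u=0,\ 3\leq v\leq4\}$. Let $D_2$ be a disk which, in the coordinates $(u,v)$, contains $[0,4]\times[0,1]$ in its interior and lies in $(-1,5)\times(-1,2)$. Consider the area preserving embeddings
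\begin{align*}
 D_1\ni(x,y)&\longmapsto(u,v)=(x+3,\,y),\\
 D_2\ni(u,v)&\longmapsto(u/4,\,4v),\\
 D_3\ni(u,v)&\longmapsto(x,y)=(v-3,\,\rho(v-3)-u).
\end{align*}
Their images lie in the disjoint sets $\{u>2\}$, $\{|u|<2\}$ and $\Int\DD$. Let $\psi_*$ be an extension. The point $u=v=0$ is the required fixed point. It attracts $I^-$, so no point of $I^-$ returns to $\DD$. For $s,s'\in[0,1]$ and all $k$ larger than a constant, we can apply the first map, then the second one $k$ times, and then the third. This gives
\begin{equation}\label{eq:model}
 \Phi\bigl(s,\ 4^{-k}(s'+3)\bigr)=\bigl(s',\ \rho(s')-4^{-k}(s+3)\bigr).
\end{equation}

Let $\eta_n$ be given by Lemma~\ref{lem:move} for the set $\N$. Choose $0<\delta_n\leq\eta_n/2$ such that $\chi_n=1$ on $J_n=[x_n-\delta_n,x_n+\delta_n]\subset(0,1)$. For $n$ in the domain of $f$, choose $k_n$ so large that~\eqref{eq:model} holds for $k=k_n$ and
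$$
 4^{-k_n}\leq\tfrac18\min\bigl(\eps_n\delta_n,\ \eps_{f(n)}\delta_{f(n)}\bigr).
$$
For a sequence $s\in\prod J_n$, define
$$
 y_n^+(s)=4^{-k_n}(s_{f(n)}+3),\qquad y^-_{f(n)}(s)=4^{-k_n}(s_n+3).
$$
The second formula is unambiguous because $f$ is injective. Set $y_n^+=0$ if $n$ is not in the domain of $f$, and $y_n^-=0$ if $n$ is not in its image. Then $0\leq y_n^\pm\leq\eps_n\delta_n/2$. Hence the map
$$
 s\longmapsto\Bigl(x_n+\frac{y_n^+(s)+y_n^-(s)}{\eps_n}\Bigr)_{n\in\N}
$$
sends $\prod J_n$ to itself, and it has Lipschitz constant at most $1/4$ in the supremum metric. Its fixed point satisfies $\rho(s_n)=y_n^+(s)+y_n^-(s)$ for all $n$.

Put $z_n=(s_n,y_n^+(s))$. By~\eqref{eq:model}, $\Phi(z_n)=z_{f(n)}$ if $f(n)$ is defined. Otherwise $z_n\in I^-$ does not return. Since $z_n$ lies within $2\delta_n\leq\eta_n$ of $(x_n,0)$, Lemma~\ref{lem:move} provides $h$ with $h(n)=z_n$ for all $n$.
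\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:machines}]
Consider a reversible Turing machine $T$, with the conventions of~\cite[\S2]{CGM}: the alphabet is $\{0,1\}$, no transition enters the initial state, and none leaves the halting state. Identify these two states. Following Moore, \cite[\S3.2 and \S4.2]{CGM} assigns to each transition $e$ an area preserving diffeomorphism $\phi_e:D_e^-\to D_e^+$ between closed disks in $\R^2\cap\Int\DD$. The disk $D_e^-$ contains the tapes to which $e$ applies, and $\phi_e$ acts on them as the machine does. The disks $D_e^-$ of the transitions leaving a given state are disjoint, and so are the disks $D_e^+$ of those entering it.

Choose translations $\tau_q$ along the $x$-axis, one for each state, such that the balls $\tau_q(\DD)$ are disjoint. The maps $\tau_{q'}\circ\phi_e\circ\tau_q^{-1}$, where $e$ goes from $q$ to $q'$, have disjoint domains and disjoint images. Let $\psi_T$ be an extension. It sends $\tau_q(t)$ to $\tau_{q'}(t')$ whenever $T$ passes from $(q,t)$ to $(q',t')$.

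There are countably many machines. Apply Theorem~\ref{thm:maps} to all the maps $\psi_T$ and to $\psi_*$, on balls containing their supports and the relevant translates of $\DD$. If $\iota_T$ is the section with return map $\psi_T$, then the sections $\iota_q=\iota_T\circ\tau_q|_\DD$ satisfy (a). If $\iota_*$ is the section with return map $\psi_*$, then $\iota_*\circ h$, with $h$ from Lemma~\ref{lem:injective}, satisfies (b). The fixed point of $\psi_*$ gives a non-elliptic closed orbit, so $\beta$ is universal by Theorem~\ref{thm:generic}(a).
\end{proof}

\subsection{An obstruction on hyperbolic surfaces}

The geodesic flow of a closed hyperbolic surface is a Reeb flow, and it is universal by Theorem~\ref{thm:generic}(a). Nevertheless, it does not have property (b) of Theorem~\ref{thm:machines}.

We write it as the left action of $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$ on $M=\mathrm{SL}_2(\R)/\Gamma$, with $\Gamma$ a cocompact lattice. Let $u(s)$ be the upper unipotent matrix with entry $s$, and let $a=\operatorname{diag}(3,1/3)$. We need the following result of Simmons and Weiss: \emph{for $s\neq0$, every orbit in $M$ of the semigroup generated by $a$ and $u(s)a$ is dense.} It is a case of~\cite[Theorem~2.1]{SW}. The expansion hypotheses (I)--(III) of that theorem do not involve the lattice, and they hold for these matrices, which are those of~\cite[Theorem~1.1]{SW}. The remaining hypothesis is that no finite index subgroup of the group they generate lies in a conjugate of $\Gamma$. It holds because such a subgroup contains a nontrivial unipotent element, while $\Gamma$ does not.

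\begin{prop}
The geodesic flow of a closed oriented hyperbolic surface has no section whose return map fixes every point of $\N\subset\DD$.
\end{prop}

\begin{proof}
Suppose that $\iota$ is such a section. Let
$$
 K=\Bigl\{6\sum_{i\geq1}e_i9^{-i}\ \Big|\ e_i\in\{0,1\}\Bigr\},\qquad c(s)=\iota\bigl(\tfrac14+s,0\bigr).
$$
For $s\in K$, the point $(\frac14+s,0)$ encodes an infinite tape with a $1$ in every positive odd position. It is thus a limit of distinct points of $\N$. If the orbit of $c(s)$ met $\iota(\Int\DD)$ at a time $T\neq0$, then the orbits of infinitely many $\iota(n)$ would do so at times close to $T$. Each of these is a closed orbit meeting the section only at $\iota(n)$. We would get infinitely many closed geodesics of length at most $|T|+1$, which is impossible. So for $s\in K$ and $|t|\geq1$, the point $a_tc(s)$ lies outside the open set $O=\bigcup_{|t'|<1}a_{t'}\iota(\Int\DD)$.

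The vector $c'(0)$ is not tangent to the flow. Reversing time if necessary, we may assume that its unstable component is nonzero. Then for small $s$ we have $c(s)=b(s)u(\varphi(s))c(0)$, where $b(s)$ is lower triangular, $b(0)=1$, $\varphi(0)=0$ and $\nu:=\varphi'(0)\neq0$. Choose a sequence of integers $j\to\infty$ along which $a^jc(0)$ converges to some $z\in M$. For $s\in K$ we have $9^{-j}s\in K$, and
$$
 a^jc(9^{-j}s)=\bigl(a^jb(9^{-j}s)a^{-j}\bigr)\,u\bigl(9^j\varphi(9^{-j}s)\bigr)\,a^jc(0)\longrightarrow u(\nu s)z .
$$
Hence the whole orbit of $u(\nu s)z$ avoids $O$. For $s=6\sum_{i=1}^ke_i9^{-i}$ we have $a^ku(\nu s)=g_{e_k}\cdots g_{e_1}$, where $g_e=u(6\nu e)a$. So the orbit of $z$ under the semigroup generated by $g_0$ and $g_1$ avoids $O$. This contradicts its density.
\end{proof}

\subsection{Generic contact forms}

It remains to combine the elliptic and the non-elliptic case, and to list some classes of forms for which no perturbation is needed.

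\begin{proof}[Proof of Theorem~\ref{thm:generic}(b)]
Let $\mathcal U$ be the set of defining forms with a non-elliptic closed orbit whose linearized return map does not have the eigenvalue $1$. Such an orbit persists under small perturbations, so $\mathcal U$ is open. Its elements are universal by part (a).

Suppose that $\alpha$ has a non-elliptic closed orbit. Symplectic matrices without the eigenvalue $1$ are dense. So Lemma~\ref{lem:perturb}, applied to a cut-off linear map close to $\Id$, shows that $\alpha\in\overline{\mathcal U}$. If $\alpha$ has an elliptic closed orbit, then Theorem~\ref{thm:maps}, applied to $\psi_*$, shows that it is a limit of forms with a non-elliptic one. Thus again $\alpha\in\overline{\mathcal U}$. Finally, every contact form on a closed $3$-manifold has a closed orbit, by Taubes' theorem~\cite{Taubes}.
\end{proof}

\begin{cor}
A contact form on a closed connected $3$-manifold $M$ is universal in each of the following cases:
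\begin{enumerate}
\item[(a)] it is nondegenerate and has more than two simple closed orbits;
\item[(b)] it is nondegenerate and $M$ is neither $S^3$ nor a lens space;
\item[(c)] its Reeb flow has positive topological entropy;
\item[(d)] it defines the standard contact structure on the unit cotangent bundle of a closed oriented surface of genus at least $2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:generic}(a), it suffices to find a hyperbolic closed orbit. Hutchings and Taubes~\cite{HT} proved that if all closed orbits are nondegenerate and elliptic, then there are exactly two simple ones and $M$ is $S^3$ or a lens space. This gives (a) and (b). A smooth nonsingular flow of positive entropy on a closed $3$-manifold has a hyperbolic closed orbit~\cite{Katok,LS}, which gives (c). In case (d) the entropy is positive by~\cite{MS}.
\end{proof}

\begin{rem}
(a) Not every contact form is universal. If all orbits are recurrent, as for the Hopf flow, an irrational ellipsoid or the geodesic flow of a flat torus, then every interior point of a section returns. Such a flow computes no function whose domain is a proper subset of $\N$. We do not know whether the existence of one non-recurrent orbit suffices for universality.

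(b) In dimension at least $5$, we obtain density of the universal forms only for contact structures whose defining forms with a closed orbit are dense. This includes all structures for which the Weinstein conjecture holds, for instance the standard spheres~\cite{Rab}.
\end{rem}

\end{document}
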